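\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Comparing hyperbolic manifolds in polynomial time]{A polynomial time algorithm for the homeomorphism problem of uniformly triangulated hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Homeomorphism problem, geometric triangulation, Mostow rigidity, simplicial volume, linear programming}

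\subjclass[2020]{Primary 57Q15, 57K32; Secondary 20F10, 68Q25}

\begin{abstract}
We prove that the homeomorphism problem for closed hyperbolic manifolds of any fixed dimension $n\geq 3$ can be solved in polynomial time, when the manifolds are given by triangulations of bounded density. Every closed hyperbolic manifold has such triangulations, and they include the geometric triangulations whose simplexes have comparable sizes and bounded shapes. The algorithm receives only the two abstract simplicial complexes. It recovers their hyperbolic structures by linear programming, through an effective form of Gromov's proof of Mostow rigidity. It also approximates the volume and decides whether one manifold covers the other.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

No algorithm can decide whether two triangulated manifolds of dimension at least four are homeomorphic \cite{Mar}. For closed hyperbolic manifolds the question is decidable in every dimension, by Mostow rigidity \cite{Mos} and the work of Sela \cite{Sel}, but the published algorithms are very slow. In dimension three, Manning \cite{Man} showed how to find the hyperbolic structure, and Kuperberg \cite{Kup} showed that homeomorphism can be decided in elementary time. Scull \cite{Scu} obtained the bound $2^{2^{t^{O(t)}}}$ for hyperbolic manifolds with $t$ tetrahedra.

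Kalelkar and Phanse \cite{KalPha} considered geometric triangulations, whose simplexes are totally geodesic. They bounded the number of Pachner moves between two of these, after a fixed number of barycentric subdivisions. From this they deduced an isometry test in all dimensions, which uses only the combinatorics of the triangulations and bounds on their edge lengths. The test runs through all sequences of moves of the permitted length. It therefore takes at least exponential time, even when the geometry of the simplexes is bounded, and a better bound on the number of moves would not remove the search.

In this paper we replace the search by a polynomial time algorithm. It applies to the following triangulations, which need not be geometric.

\begin{definition}\label{uniform}
A simplicial triangulation $K$ of a closed connected hyperbolic $n$-manifold $M$ is \emph{$L$-uniform} if there is a scale $0<\lambda\leq L$ such that, in the lifted triangulation of $\H^n$, every simplex has diameter at most $\lambda$ and every ball of radius $\lambda$ meets at most $L$ simplexes.
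\end{definition}

The scale may be arbitrarily small, so no lower bound is imposed on the injectivity radius. Our main result is the following.

\begin{theorem}\label{mainthm}
Fix $n\geq 3$ and $L$. Let $K_1$ and $K_2$ be $L$-uniform triangulations of closed hyperbolic $n$-manifolds $M_1$ and $M_2$, with $p$ and $q$ many $n$-simplexes. There is an algorithm which, given only the abstract simplicial complexes $K_1$ and $K_2$, decides in time polynomial in $p+q$
\begin{enumerate}
\item whether $M_1$ and $M_2$ are homeomorphic, or equivalently isometric;
\item whether $M_1$ is homeomorphic to a finite cover of $M_2$.
\end{enumerate}
When the answer is yes, it outputs the corresponding isomorphism or embedding of fundamental groups.
\end{theorem}

The main difficulty is to find the hyperbolic structure, since the input contains no lengths or angles. Let $G=\Isom(\H^n)$, regarded as a group of $(n+1)\times(n+1)$ matrices, and let $v_n$ be the volume of a regular ideal $n$-simplex. A \emph{holonomy cocycle} on $K$ assigns an element $T_e\in G$ to each oriented edge, so that products along closed edge paths give the holonomy representation of the hyperbolic structure.

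\begin{theorem}\label{structure}
Fix $n\geq3$ and $L$. Let $K$ be an $L$-uniform triangulation of a closed hyperbolic $n$-manifold $M$, with $p$ many $n$-simplexes, and let $0<\eta<1$. From the abstract complex $K$ we can compute, in time polynomial in $p$ and $1/\eta$,
\begin{enumerate}
\item the simplicial volume $\vol(M)/v_n$, with error at most $\eta$;
\item the matrices of a holonomy cocycle on $K$, with error at most $\eta$. The norms of these matrices are bounded in terms of $n$ and $L$.
\end{enumerate}
\end{theorem}

A hyperbolic simplex has the same diameter as its longest edge, and comparing volumes bounds the number of simplexes that meet a ball. So Theorem \ref{mainthm} has the following consequence in the setting of \cite{KalPha}.

\begin{corollary}\label{geomcor}
Fix $n\geq 3$ and $\Lambda_0,\theta_0>0$. Consider the geometric triangulations of closed hyperbolic $n$-manifolds in which the longest edge has length $\Lambda\leq\Lambda_0$ and every $n$-simplex has volume at least $\theta_0\Lambda^n$. From the combinatorics of two such triangulations we can decide in polynomial time whether the manifolds are isometric.
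\end{corollary}

\begin{remark}
There is a constant $L_n$ such that every closed hyperbolic $n$-manifold has an $L_n$-uniform geometric triangulation. Take the Delaunay triangulation of a generic net whose spacing is small compared with the injectivity radius. Also, every triangulation is $L$-uniform for some $L$, and the same $L$ serves for all of its finite covers.
\end{remark}

We do not know of an earlier subexponential algorithm for any of these classes of triangulations. We should also say what is not proved here. The degree of our polynomial depends on $n$ and $L$, and we do not estimate it. So we do not obtain polynomial time for arbitrary triangulations, or for geometric triangulations with no control on the simplexes beyond their edge lengths. The algorithm also does not find a sequence of Pachner moves.

Our method is based on Gromov's proof of Mostow rigidity, as presented by Thurston \cite[Chapter 6]{Thu} and Munkholm \cite{Mun}. From there we take the smearing construction, the role of simplexes of maximal volume, and the idea of repeatedly reflecting a regular ideal simplex. Jungreis \cite{Jun} studied the limits of fundamental cycles of nearly minimal norm, and Heuer and L\"oh \cite{HeuLoh} showed that simplicial volume is computable from above. Convex optimisation finds the hyperbolic structure on a geometric ideal triangulation of a cusped $3$-manifold, by the method of Casson and Rivin \cite{Riv}. The new point here is that linear programs of polynomial size locate the regular ideal simplexes of $\H^n$ inside the combinatorial universal cover, in every dimension.

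\subsection{Outline of Proof}
The equations for hyperbolic edge lengths are not convex, and we never try to solve them. Instead we minimise the $\ell^1$ norm of a real fundamental cycle, among cycles whose simplexes have diameter $O(\log p)$ in the universal cover. This is a linear program of polynomial size, and it can be written down from the combinatorics alone. By smearing, its optimum is within an inverse polynomial of $\vol(M)/v_n$.

A cycle that is almost optimal must put almost all of its weight on simplexes that are almost regular and ideal. On the other hand, the smeared cycle is almost optimal and puts a definite weight near every regular ideal simplex. We can therefore test whether $n+1$ directions span an almost regular simplex, by maximising the weight near them over all almost optimal cycles. This is another linear program.

Two regular ideal simplexes with a common face differ by the reflection in that face. Starting from one of them and following reflections, we assign coordinates to a dense set of directions. Comparing the coordinates at neighbouring vertices gives the holonomy.

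To compare two manifolds, we try all possible positions of one frame and extend along a spanning tree. Numerical errors would grow exponentially along the tree. We correct them at every step, using the fact that the loops of length $O(\log p)$ at a point already determine an isometry to inverse polynomial accuracy.

\subsection{Organisation of paper.}
In Section \ref{ballsec} we fix notation and construct large balls in the universal cover. Section \ref{lpsec} sets up the linear programs and uses them to find regular simplexes. In Section \ref{holsec} we compute and compare holonomies, which proves Theorems \ref{structure} and \ref{mainthm}. Three estimates about the regular ideal simplex are stated where they are needed and proved in Section \ref{geomsec}.

\section{Balls in the universal cover}\label{ballsec}

In this section we show that balls of logarithmic radius in the universal cover can be built in polynomial time, and that they give a rough picture of the sphere at infinity.

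The letters $C$ and $c$ denote large and small positive constants that depend only on $n$ and $L$. Their values may change from line to line, and they are built into the algorithms. We use the Klein model of $\H^n$, with origin $o$. For points of the closed unit ball, $|y-y'|$ is Euclidean distance, while $d$ always denotes hyperbolic distance. An element $g\in G$ has operator norm $\|g\|=e^{d(o,go)}$, and it acts on the closed ball with Lipschitz constant at most $C\|g\|^C$.

Let $K$ be an $L$-uniform triangulation of $M=\wt M/\Gamma$ with scale $\lambda$ and with $p$ many $n$-simplexes. Let $\wt K$ be its lift to $\wt M$, and let $d_K$ be the number of edges in a shortest edge path between two vertices of $\wt K$.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item $\vol(M)\leq Cp$ and $\lambda\geq c/p$. Every nontrivial element of $\Gamma$ has translation length at least $\lambda/L$.
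\item For vertices $x,y$ of $\wt K$ we have $d(x,y)\leq \lambda d_K(x,y)\leq Cd(x,y)+C\lambda$.
\item A ball of radius $s$ in $\wt M$ contains at most $Cpe^{(n-1)s}$ vertices. If $s\geq 2L$, it contains at least $ce^{(n-1)s}$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Each simplex has volume at most $C\lambda^n$, and $\vol(M)\geq c$ by the Margulis lemma. So $\vol(M)\leq Cp$ and $\lambda^n\geq c/p$. If $\gamma$ has translation length $\ell$, a ball of radius $\lambda$ centred on its axis meets more than $\lambda/\ell$ translates of one simplex. This proves (1).

The geodesic from $x$ to $y$ meets at most $L(d(x,y)/\lambda+1)$ simplexes, which gives the upper bound in (2). The lower bound is immediate. For (3), a ball of radius $s$ is covered by $Ce^{(n-1)s}\lambda^{-n}$ balls of radius $\lambda$, and every point is within $L$ of a vertex.
\end{proof}

An \emph{arrow} is a homotopy class of edge paths in $K$ with fixed endpoints, that is, a $\Gamma$-orbit of ordered pairs of vertices of $\wt K$. Its \emph{edge length} is the value of $d_K$ on such a pair. A \emph{loop} is an arrow whose endpoints in $K$ coincide.

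\begin{lemma}\label{balls}
Given $m$, we can list the arrows of edge length at most $m$, with their edge lengths and all relations $ab=a'$ among them, in time polynomial in $p$ and $e^{\lambda m}$. In time polynomial in $p$ we can compute a rational number $\lambda'$ with $c\lambda\leq\lambda'\leq C\lambda$.
\end{lemma}
\begin{proof}
First let $m=m_0$ be a constant. A closed edge path in $\wt K$ with at most $3m_0$ edges lies in a ball of radius $3m_0\lambda$. So it is null-homotopic in the subcomplex formed by the simplexes that meet this ball. That subcomplex has a bounded number of simplexes and hence one of finitely many combinatorial types. The null-homotopy can therefore be carried out by elementary moves through edge paths of bounded length, and we find the required table by enumerating these paths.

Now suppose that we have the table for some $m\geq m_0$. Consider strings of at most $C_0$ composable arrows from the table. Call two strings equivalent if they are connected, within this set, by moves that replace two consecutive arrows by their product or conversely, and by inserting or deleting identity arrows. We claim that, for suitable constants $m_0$ and $C_0$, two strings of at most four arrows with the same product are equivalent.

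The two strings form a closed polygon in $\wt K$. For a large constant $J$, subdivide its sides into boundedly many pieces of edge length at most $m/J$. Join the resulting vertices to one of them by geodesics, and divide each geodesic into $J$ equal parts. By convexity of the distance function, we obtain a triangulated disc spanning the polygon, with boundedly many triangles and with all sides of length at most $C\lambda m/J$. Move each new point to a nearby vertex of $\wt K$. By Lemma \ref{basic}(2), the sides now have edge length at most $Cm/J+C$. This is at most $m$ when $J$ and $m_0$ are large. Pushing the polygon across the triangles proves the claim.

Every arrow of edge length at most $2m$ is a product of two arrows from the table, so the claim gives the table for $2m$. By Lemma \ref{basic}(3), the number of strings is polynomial in $p$ and $e^{\lambda m}$. Repeated doubling proves the first statement.

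For the second, put $P=(Cp)^3$ and keep doubling until more than $P$ arrows start at some chosen vertex. By Lemma \ref{basic}(2) and (3), at that point $c\log P\leq\lambda m\leq C\log P$. We take $\lambda'=\lceil\log P\rceil/m$.
\end{proof}

We write $|xy|=\lambda'd_K(x,y)$, and $|a|$ for the corresponding length of an arrow. This metric is quasi-isometric to $d$, with uniform constants. By Lemma \ref{balls} we can compute with the part of $\wt K$ within distance $r$ of a vertex in time polynomial in $p$ and $e^r$. We use this from now on without comment.

Fix a vertex $x$ and identify $\wt M$ with $\H^n$ so that $x=o$. For a vertex $y\neq x$, let $[y]\in S^{n-1}$ be the direction of $y$. We cannot yet compute directions, but we can compute the Gromov products
$$(y|y')=\tfrac12\bigl(|xy|+|xy'|-|yy'|\bigr).$$

\begin{lemma}\label{visual}
For vertices $y,y'\neq x$,
$$ce^{-C(y|y')}\leq \max\bigl\{|[y]-[y']|,\ e^{-d(x,y)},\ e^{-d(x,y')}\bigr\}\leq Ce^{-c(y|y')}.$$
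\end{lemma}
\begin{proof}
By the hyperbolic law of cosines, the middle term is comparable to $e^{-t}$, where $t$ is the Gromov product for the metric $d$. A quasi-isometry between hyperbolic geodesic spaces changes Gromov products by at most a bounded factor and a bounded additive term \cite[Chapter 5]{GhyHar}.
\end{proof}

\section{Regular simplexes from linear programs}\label{lpsec}

Let $\Delta\subset\H^n$ be a regular ideal simplex with centre $o$ and vertices $\xi_0,\dots,\xi_n$. A \emph{frame} is an isometry $g:\H^n\to\wt M$, and its centre is $go$. The aim of this section is to list approximations to the simplexes $g\Delta$. Passing to the orientation double cover changes neither $\wt K$ nor $L$, so in this section we assume that $M$ is oriented.

Haagerup and Munkholm \cite{HaaMun} proved that every geodesic $n$-simplex has volume at most $v_n$, with equality only for regular ideal simplexes. We need the following quantitative form, which is proved in Section \ref{geomsec}.

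\begin{lemma}\label{volume}
Let $\sigma$ be a geodesic simplex with vertices $y_0,\dots,y_n$, and let $0<\kappa\leq c$.
\begin{enumerate}
\item If $|y_i-\xi_i|\leq\kappa$ for all $i$, then $\sigma$ has the same orientation as $\Delta$ and has volume at least $v_n-C\kappa^c$.
\item If $\sigma$ has volume at least $v_n-\kappa$, then there is $g\in G$ with $|g^{-1}y_i-\xi_i|\leq C\kappa^c$ for all $i$.
\end{enumerate}
\end{lemma}

Let $P_R$ be the Rips complex whose simplexes are the sets of vertices of $\wt K$ of diameter at most $R$ in the metric $|xy|$. It is contractible for $R\geq C$ \cite[III.$\Gamma$.3.23]{BriHae}, and $\Gamma$ acts freely on it. So $H_n(P_R/\Gamma;\R)\cong H_n(M;\R)\cong\R$. Let $z_0$ be the fundamental cycle of $K$, regarded as a cycle in $P_R/\Gamma$.

Let $\Sigma_R$ be the set of $\Gamma$-orbits of ordered $n$-simplexes of $P_R$. Each element gives an oriented simplex, and an odd permutation changes its sign. Call a vector $a=(a_\sigma)_{\sigma\in\Sigma_R}$ \emph{feasible} if
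$$a_\sigma\geq0\ \text{ for all }\sigma,\qquad \sum_\sigma a_\sigma\sigma=z_0+\del b\ \text{ for some real $(n+1)$-chain $b$ of }P_R/\Gamma.$$
Put $|a|=\sum a_\sigma$, and let $\opt$ be the minimum of $|a|$ over feasible vectors. This is a linear program of size polynomial in $p$ and $e^R$, so it can be solved within such a time bound \cite{Kha}.

Let $\vol(\sigma)$ be the signed volume of the geodesic simplex with the same vertices as $\sigma$. The algorithm does not know these numbers. They form a cocycle which takes the value $\vol(M)$ on $z_0$, so every feasible vector satisfies
\begin{equation}\label{pairing}
\sum_\sigma a_\sigma\bigl(v_n-\vol(\sigma)\bigr)=v_n|a|-\vol(M).
\end{equation}
Every term on the left is nonnegative.

We now recall Thurston's smearing construction, in a discrete form. Let $u_i$ be the point at distance $\rho$ from $o$ in the direction $\xi_i$. Choose a $\Gamma$-equivariant Borel map $\nu$ that sends each point of $\wt M$ to a vertex within distance $\lambda$. For a frame $g$, let $\sigma(g)$ be the tuple $(\nu(gu_0),\dots,\nu(gu_n))$, with its first two entries exchanged if $g\Delta$ is negatively oriented. Give the space of frames modulo $\Gamma$ its Haar measure, normalised to have total mass $\vol(M)$.

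\begin{lemma}\label{smear}
Let $0<\theta<1$, $\rho\geq C\log(Cp/\theta)$ and $R\geq C\rho$. Then the following hold.
\begin{enumerate}
\item $\vol(M)/v_n\leq\opt\leq\vol(M)/v_n+\theta$.
\item There is a feasible vector $a^\rho$ with $|a^\rho|\leq\opt+\theta$, such that $v_na^\rho_\sigma$ is at least the measure of the set of frames $g$ with $\sigma(g)=\sigma$.
\item Every feasible $a$ with $|a|\leq\opt+\theta$ satisfies $\sum a_\sigma(v_n-\vol(\sigma))\leq2v_n\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tuples $\sigma(g)$ belong to $\Sigma_R$. Let $z=\int\sigma(g)\,dg$. Composing $g$ with the reflection in a face of the simplex $[u_0,\dots,u_n]$ preserves Haar measure, fixes that face and reverses orientation. So the faces cancel in pairs, and $z$ is a cycle.

We have $|g^{-1}\nu(gu_i)-\xi_i|\leq Ce^{-\rho}$. By Lemma \ref{volume}(1), the average $\bar v$ of $\vol(\sigma(g))$ lies between $v_n-Ce^{-c\rho}$ and $v_n$. The volume cocycle takes the value $\vol(M)$ on $z/\bar v$, so this cycle is homologous to $z_0$. Let $a^\rho$ be its vector of coefficients. Then
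$$|a^\rho|=\vol(M)/\bar v\leq\vol(M)/v_n+Cpe^{-c\rho}\leq\vol(M)/v_n+\theta.$$
By \eqref{pairing} we also have $\opt\geq\vol(M)/v_n$. This proves (1) and (2), and (3) follows from (1) and \eqref{pairing}.
\end{proof}

Part (1) of this lemma proves Theorem \ref{structure}(1). For a non-orientable manifold we halve the answer obtained from the double cover.

Fix a vertex $x$, and again identify $\wt M$ with $\H^n$ so that $x=o$. We say that a tuple of vertices $\tau=(\tau_0,\dots,\tau_n)$ \emph{$\eps$-approximates} a frame $g$ if $|[\tau_i]-g\xi_i|\leq\eps$ for all $i$. The following is the main result of this section.

\begin{theorem}\label{oracle}
There is a constant $C_1$ with the following property. Let $s\geq0$ and $0<\eps\leq e^{-C_1(s+1)}$. In time polynomial in $p$ and $1/\eps$ we can list a set $S(x,s,\eps)$ of tuples of vertices, all at distance between $\log(1/\eps)$ and $C\log(1/\eps)$ from $x$, such that:
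\begin{enumerate}
\item every frame $g$ with $d(x,go)\leq s$ is $\eps$-approximated by a tuple in $S(x,s,\eps)$;
\item every tuple in $S(x,s,\eps)$ $\eps$-approximates a frame $g$ with $d(x,go)\leq C(s+1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a multiple $r$ of $\lambda'$ which is close to a large constant times $\log(1/\eps)$. For each vertex $y$ with $|xy|\geq r$, choose a shortest edge path from $x$ to $y$, and let $\pi(y)$ be its vertex with $|x\pi(y)|=r$. Then $(y|\pi(y))=r$. By Lemma \ref{visual}, we may choose the constant so that
\begin{equation}\label{project}
|[y]-[\pi(y)]|\leq\eps/4\qquad\text{and}\qquad d(x,\pi(y))\geq\log(1/\eps).
\end{equation}

A \emph{candidate} is a tuple $\tau$ with $|x\tau_i|=r$ for all $i$ and with $(\tau_i|\tau_j)\leq C_2(s+1)$ for $i\neq j$. If $d(x,go)\leq s$, the points $g\xi_i$ are at least $ce^{-Cs}$ apart. So by Lemma \ref{visual} we can choose $C_2$ such that every tuple at distance $r$ which $\eps$-approximates such a frame is a candidate. Conversely, when $C_1$ is large, the same lemma shows that the directions of any candidate are at least $e^{-C(s+1)}$ apart, and that this quantity exceeds $\eps$. Let $Q$ be the number of candidates, which is polynomial in $p$ and $1/\eps$.

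We choose rational parameters in the following order, with $C$ large and $c$ small:
$$\eps'=c\lambda'\eps^2,\qquad t=c(\eps')^{\dim G}/Q,\qquad \kappa=(c\eps)^C,\qquad \theta\leq\kappa t/(2v_n).$$
We take $\theta$ comparable to its upper bound. We then take $\rho$ and $R$ as in Lemma \ref{smear}, with $\rho\geq C(r+s)$ as well. Both are $O(\log(p/\eps))$.

For a candidate $\tau$, let $F_\tau\subset\Sigma_R$ consist of those orbits that contain, after some reordering, a tuple $(y_0,\dots,y_n)$ with $r\leq|xy_i|\leq R$ and $\pi(y_i)=\tau_i$ for all $i$. We solve the linear program
$$\text{maximise }\sum_{\sigma\in F_\tau}a_\sigma\quad\text{over all feasible $a$ with }|a|\leq\opt+\theta,$$
and we put $\tau$ in $S(x,s,\eps)$ if the maximum is at least $t$. All of this takes time polynomial in $p$ and $1/\eps$.

To prove (1), let $d(x,go)\leq s$, and consider the frames $gu$ with $\|u-1\|\leq\eps'$. By Lemma \ref{basic}(1), no two of them differ by an element of $\Gamma$. So they form a set of measure at least $c(\eps')^{\dim G}$ modulo $\Gamma$. For each of them, the vertex $y_i=\nu(guu_i)$ satisfies $r\leq|xy_i|\leq R$, and its direction is within $\eps/2$ of $g\xi_i$. By \eqref{project}, the tuple $(\pi(y_i))$ is a candidate which $\eps$-approximates $g$. Some candidate $\tau$ arises in this way for at least a fraction $1/Q$ of these frames. By Lemma \ref{smear}(2), the vector $a^\rho$ gives weight at least $t$ to $F_\tau$. So $\tau\in S(x,s,\eps)$.

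To prove (2), let $\tau\in S(x,s,\eps)$. By Lemma \ref{smear}(3), some $\sigma\in F_\tau$ has
$$v_n-\vol(\sigma)\leq 2v_n\theta/t\leq\kappa.$$
Let $y_0,\dots,y_n$ be the vertices of a lift of $\sigma$ with $\pi(y_i)=\tau_i$. Lemma \ref{volume}(2) gives a frame $g$ with $|g^{-1}y_i-\xi_i|\leq C\kappa^c$.

Put $D=d(x,go)$. Seen from $go$, the directions of the $y_i$ make definite angles with each other. So all but at most one of them make a definite angle with the direction of $x$. Seen from $x$, each of those vertices lies within angle $Ce^{-D}$ of $go$. But the directions $[y_i]$ are at least $\frac12e^{-C(s+1)}$ apart, so $D\leq C(s+1)$. Therefore
$$|y_i-g\xi_i|\leq Ce^{C(s+1)}\kappa^c\leq\eps/4,$$
by the choice of $\kappa$. Together with \eqref{project}, this shows that $\tau$ $\eps$-approximates $g$.
\end{proof}

\section{Computing and comparing holonomies}\label{holsec}

Let $J_i\in G$ be the reflection in the face of $\Delta$ opposite $\xi_i$. The next two lemmas are proved in Section \ref{geomsec}. The first is where we need $n\geq3$.

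\begin{lemma}\label{frames}
Let $u\in G$ and $0<\kappa\leq c$.
\begin{enumerate}
\item If $|u\xi_j-\xi_j|\leq\kappa$ for all $j\neq i$, then $\|u-1\|\leq C\kappa$ or $\|u-J_i\|\leq C\kappa$.
\item If $\zeta_0,\dots,\zeta_n\in S^{n-1}$ satisfy $|\zeta_j-\xi_j|\leq c$ and $|u\zeta_j-\zeta_j|\leq\kappa$ for all $j$, then $\|u-1\|\leq C\kappa$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{dense}
Let $0<\eta\leq1/2$ and $\zeta\in S^{n-1}$. There is a word $w=J_{i_1}\cdots J_{i_k}$ with $k\leq\eta^{-C}$ such that every prefix $w'$ of $w$ has $d(o,w'o)\leq C\log(1/\eta)$, and such that some vertex of $w\Delta$ is within $\eta$ of $\zeta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{structure}(2)]
It is enough to achieve error $C\eta^c$ for all $\eta\leq c$, since we can then replace $\eta$ by a power. Let $k=\lceil\eta^{-C}\rceil$ and $s=C\log(1/\eta)$ be large enough for Lemma \ref{dense}. We use three further parameters
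$$B=C_3\log(1/\eta),\qquad A=C_4\log(1/\eta),\qquad \eps=\eta^{C_5},$$
where $C_3$, $C_4$ and $C_5$ are large constants, chosen in this order.

For one vertex $x$ in each $\Gamma$-orbit, choose a tuple $\tau^x\in S(x,0,\eps)$. By Theorem \ref{oracle}, it $\eps$-approximates a frame $g_x$ with $d(x,g_xo)\leq C$. Extend both choices $\Gamma$-equivariantly. For an edge $e$ from $x$ to $x'$, put
$$T_e=g_x^{-1}g_{x'}\in G.$$
This depends only on the image of $e$ in $K$, and it is a holonomy cocycle with $\|T_e\|\leq C$. The algorithm knows the tuples $\tau^x$ but not the frames. We show how it can approximate $T_e$.

Fix $x$, identify it with $o$, and let $S=S(x,s,\eps)\cup\{\tau^x\}$. For each $\tau\in S$ choose a frame $g_\tau$ as in Theorem \ref{oracle}(2), taking $g_x$ for $\tau^x$. Thus $\|g_\tau\|\leq\eta^{-C}$. Call $\tau$ and $\tau'$ \emph{$i$-adjacent} if
$$(\tau_j|\tau'_j)\geq A\ \text{ for all }j\neq i,\qquad\text{and}\qquad(\tau_i|\tau_i')\leq B.$$

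\emph{Step I: Adjacency detects reflections.}
Suppose that $\tau,\tau'\in S$ $\eps$-approximate $g$ and $gJ_i$, where $d(x,go)\leq s$. The points $g\xi_i$ and $gJ_i\xi_i$ are at least $\eta^{C}$ apart, and the other vertices of the two simplexes coincide. By Lemma \ref{visual}, $\tau$ and $\tau'$ are $i$-adjacent when $C_3$ and $C_5$ are large.

Conversely, suppose that $\tau,\tau'\in S$ are $i$-adjacent. By Lemma \ref{visual}, the isometry $g_\tau^{-1}g_{\tau'}$ moves each $\xi_j$ with $j\neq i$ by at most $\eta^{-C}e^{-cA}$. By Lemma \ref{frames}(1), it is within $\kappa=\eta^{-C}e^{-cA}$ of $1$ or of $J_i$. Here the constants do not depend on $C_4$. In the first case $[\tau_i]$ and $[\tau_i']$ would be within $\eta^{-C}\kappa$ of each other. For large $C_4$ this contradicts $(\tau_i|\tau_i')\leq B$. Hence
\begin{equation}\label{step}
g_{\tau'}=g_\tau J_iu\qquad\text{with }\|u-1\|\leq C\kappa.
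\end{equation}

\emph{Step II: Coordinates on a dense set.}
By breadth first search, find all the tuples $\tau\in S$ that can be reached from $\tau^x$ in at most $k$ adjacencies. For each of them record one such path and its word $w=J_{i_1}\cdots J_{i_m}$. Give the vertex $\tau_j$ the \emph{label} $w\xi_j$, computed to within $\eta$. A vertex may receive several labels.

Let $g_0=g_x,g_1,\dots,g_m=g_\tau$ be the frames along the path, and let $w_l$ be the prefix of $w$ of length $l$. By \eqref{step} we have $g_l=g_{l-1}J_{i_l}u_l$ with $\|u_l-1\|\leq C\kappa$. It follows that
$$g_lw_l^{-1}=(g_lu_lg_l^{-1})\,g_{l-1}w_{l-1}^{-1}.$$
Each factor $g_lu_lg_l^{-1}$ is within $\eta^{-C}\kappa$ of the identity, and there are at most $k$ of them. So for large $C_4$ we have $\|g_\tau w^{-1}-g_x\|\leq\eta$. Therefore every label of a vertex $y$ is within $C\eta$ of $g_x^{-1}[y]$.

Given $\zeta\in S^{n-1}$, take the word of Lemma \ref{dense}. By Theorem \ref{oracle}(1), for each prefix $w'$ the frame $g_xw'$ is $\eps$-approximated by a tuple in $S$. For the empty prefix we use $\tau^x$. By Step I, consecutive tuples are adjacent, so the search reaches the last one. Hence the directions of the labelled vertices are $C\eta$-dense in the sphere.

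\emph{Step III: The cocycle.}
Let $e$ be an edge from $x$ to $x'$, and let $y=\tau^{x'}_j$. This vertex is at distance at least $\log(1/\eps)-C$ from $x$, and $[y]$ is within $C\eps$ of $g_{x'}\xi_j$. Choose a labelled vertex $y'$ which maximises $(y|y')$. By Step II and Lemma \ref{visual}, this maximum is at least $c\log(1/\eta)-C$, so $|[y]-[y']|\leq C\eta^c$. A label of $y'$ is therefore within $C\eta^c$ of $g_x^{-1}g_{x'}\xi_j=T_e\xi_j$.

We now know every point $T_e\xi_j$ to within $C\eta^c$. Search an $\eta$-net of the compact set $\{\|h\|\leq C\}\subset G$ for an element that agrees with these data. By Lemma \ref{frames}(2), any such element is within $C\eta^c$ of $T_e$. Every step takes time polynomial in $p$ and $1/\eta$.
\end{proof}

For an arrow $a$ represented by a pair $(x,x')$, put $T_a=g_x^{-1}g_{x'}$. This is the product of the $T_e$ along any edge path in the class, and $\|T_a\|\leq Ce^{C|a|}$.

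Let $N\geq Cp$. If $|a|\leq C\log N$, a shortest path for $a$ has at most $CN\log N$ edges, and the products along all of its subpaths have norm at most $N^C$. So we can approximate all these matrices $T_a$ to any inverse polynomial accuracy, in time polynomial in $N$. By Lemma \ref{basic}(1),
\begin{equation}\label{discrete}
\|T_a-1\|\geq c/N\qquad\text{for every nontrivial loop }a.
\end{equation}

The next lemma is what allows us to correct numerical errors.

\begin{lemma}\label{rigid}
There is a constant $C_6$ with the following property. Let $x$ be a vertex of $K$, and let $u\in G$ satisfy $\|u-1\|\leq c$. If $\|uT_au^{-1}-T_a\|\leq\eps$ for every loop $a$ at $x$ with $|a|\leq C_6\log N$, then $\|u-1\|\leq N^C\eps$.
\end{lemma}
\begin{proof}
We may assume that $N^C\eps$ is small. Identify $\wt M$ with $\H^n$ by the frame $g_x$, so that the matrices $T_a$ of loops at $x$ are the elements of $\Gamma$. Let $y$ be the point at distance $D$ from $o$ in the direction $\xi_j$.

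Since $\vol(M)\leq Cp$, a ball of radius $C\log N$ does not embed in $M$. So some $\gamma\neq1$ in $\Gamma$ moves $y$ by at most $C\log N$. Let $\ell\geq c/N$ be its translation length, and let $h$ be the distance from $y$ to its axis. Then
$$\cosh(h)\sinh(\ell/2)\leq\sinh\bigl(d(y,\gamma y)/2\bigr),$$
so $h\leq C\log N$, with a constant independent of $D$. One endpoint $\zeta_j$ of the axis is within $Ce^{h-D}$ of $\xi_j$. Take $D$ to be a large multiple of $\log N$, so that $\zeta_j$ is as close to $\xi_j$ as Lemma \ref{frames}(2) requires. The loop that represents $\gamma$ then has length at most $C_6\log N$, for a suitable $C_6$. Replacing $\gamma$ by its inverse if necessary, we may assume that $\zeta_j$ is its attracting fixed point.

Let $v$ be the null vector in $\R^{n+1}$ of Euclidean length one which represents $\zeta_j$. Then $uv$ is an eigenvector of $u\gamma u^{-1}$ with eigenvalue $e^\ell$, and so $|(\gamma-e^\ell)uv|\leq C\eps$. The axis of $\gamma$ passes within $C\log N$ of $o$. Hence $\gamma$ is conjugate, by a matrix of norm at most $N^C$, to a normal matrix. Its eigenvalue $e^\ell$ is simple, and its other eigenvalues have modulus at most $1$. Since $e^\ell-1\geq c/N$, the vector $uv$ is within $N^C\eps$ of the line through $v$.

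Thus $|u\zeta_j-\zeta_j|\leq N^C\eps$ for each $j$, and Lemma \ref{frames}(2) completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Mostow rigidity, $M_1$ is homeomorphic to a finite cover of $M_2$ exactly when there is a locally isometric covering $F:M_1\to M_2$. The manifolds are isometric exactly when each covers the other, since the volumes then force both degrees to be one. So it is enough to decide whether such an $F$ exists.

Put $N=C(p+q)$. Let $g_x,T_a$ and $g'_y,T'_b$ be the frames and cocycles of $K_1$ and $K_2$. Choose $\eps_1\gg\eps_2\gg\eps_3$, where $\eps_1=N^{-C}$ and each of the others is the previous one times a sufficiently large negative power of $N$. Compute all the matrices used below to within $\eps_3$. Our tests have enough slack that we can ignore this error.

A \emph{placement} of a vertex $x$ of $K_1$ is a pair $(y,h)$, where $y$ is a vertex of $K_2$ and $h$ lies in a fixed $\eps_3$-net of $\{\|h\|\leq C_7\}\subset G$. There are polynomially many placements. We use two tests.
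\begin{itemize}
\item[(V)] A placement $(y,h)$ of $x$ passes if, for every loop $a$ at $x$ with $|a|\leq C_6\log N$, there is a loop $b$ at $y$ with $|b|\leq C\log N$ and $\|hT_ah^{-1}-T'_b\|\leq\eps_2$.
\item[(E)] Placements $(y,h)$ and $(y',h')$ of the ends of an edge $e$ pass if there is an arrow $b$ from $y$ to $y'$ with $|b|\leq C$ and $\|hT_eh'^{-1}-T'_b\|\leq\eps_1$.
\end{itemize}

Choose a rooted spanning tree of $K_1$. For each placement of the root that passes (V), do the following. Visit the other vertices in order along the tree. At each of them, choose any placement that passes (V) and that passes (E) together with the placement of its parent. Abandon the attempt if there is none. The attempt \emph{succeeds} if all vertices are placed and (E) holds on every edge of $K_1$. This takes polynomial time in total. We claim that some attempt succeeds if and only if $F$ exists.

\emph{Case I: $F$ exists.}
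Fix a lift $\wt F:\wt M_1\to\wt M_2$. Call $(y,h)$ an \emph{exact placement} of $x$ if
$$h=(g'_{\tilde y})^{-1}\wt Fg_{\tilde x}$$
for some lifts $\tilde x$ of $x$ and $\tilde y$ of $y$. Taking $\tilde y$ near $\wt F(\tilde x)$ shows that every vertex has an exact placement with $\|h\|\leq C$, and we choose $C_7$ to exceed this bound. Exact placements of bounded norm satisfy the equations in (V) and (E) with no error, because $\wt F$ conjugates the first deck group into the second.

Consider the attempt that starts at the net point nearest to an exact placement of the root. We show by induction that each chosen placement is within $\kappa=N^C\eps_2$ of an exact placement with the same vertex $y$. Here $\kappa$ is much smaller than $\eps_1$.

Suppose that this holds for the parent of $x$. The net point nearest to an exact placement of $x$ passes both tests, so a choice is available. Let $(y,h)$ be the choice that is made. The arrow in (E) determines a lift of $y$, and hence an exact placement $(y,h_0)$ with
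$$h=h_0u,\qquad\|u-1\|\leq C\eps_1.$$
Let $a$ be a loop as in (V). Then $h_0T_ah_0^{-1}=T'_{b_0}$ for some loop $b_0$ at $y$, and $hT_ah^{-1}$ is within $N^C\eps_1$ of this matrix. By \eqref{discrete}, the loop $b$ supplied by (V) must equal $b_0$. Therefore $\|uT_au^{-1}-T_a\|\leq C\eps_2$ for all such $a$. Lemma \ref{rigid} now gives $\|h-h_0\|\leq N^C\eps_2$. This bound does not depend on the error at the parent, so the induction continues.

At the end all placements are within $\kappa$ of exact ones. So (E) holds on every edge, and the attempt succeeds.

\emph{Case II: Some attempt succeeds.}
Send each edge $e$ of $K_1$ to the arrow $b$ given by (E). The boundary of a triangle goes to a loop whose matrix is within $C\eps_1$ of the identity. This loop is trivial by \eqref{discrete}. So we obtain a homomorphism $\phi:\pi_1(M_1)\to\pi_1(M_2)$. We show that it is injective.

Let $\gamma\neq1$ be a deck transformation of $\wt M_1$. Choose a $\gamma$-periodic edge path $(x_m)_{m\in\Z}$ which follows the axis of $\gamma$ at bounded distance and has at most $CN$ edges per unit length. Lift its image to a sequence $(y_m)$ of vertices of $\wt K_2$. Let $h_m$ be the matrix in the placement of $x_m$, and put
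$$F_m=g'_{y_m}h_mg_{x_m}^{-1}:\wt M_1\to\wt M_2.$$
By (E), the isometries $F_m$ and $F_{m+1}$ agree to within $C\eps_1$ on any ball of bounded radius about $x_m$.

Take points $z_j$ at unit spacing along the axis, and increasing indices $m(j)$ with $x_{m(j)}$ near $z_j$. Then $F_{m(j)}$ and $F_{m(j+1)}$ agree to within $CN\eps_1$ on the ball of radius $3$ about $z_j$. So the points $F_{m(j)}(z_j)$ are the corners of a broken geodesic whose sides have length close to $1$ and whose angles are close to $\pi$. Such a path in hyperbolic space is a quasi-geodesic, and in particular it is unbounded. Its corners are within bounded distance of the $y_{m(j)}$. If $\phi(\gamma)$ were trivial, the sequence $(y_m)$ would be periodic and hence bounded. So $\phi$ is injective.

The cover of $M_2$ that corresponds to the image of $\phi$ is homotopy equivalent to $M_1$. It has nonzero $n$-th homology with $\Z/2$ coefficients, so it is compact. By Mostow rigidity it is isometric to $M_1$, and $F$ exists. The index of the image is $\vol(M_1)/\vol(M_2)$, so $\phi$ is an isomorphism when the manifolds are isometric. The algorithm outputs $\phi$.
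\end{proof}

\section{Geometry of the regular ideal simplex}\label{geomsec}

In this section we prove Lemmas \ref{volume}, \ref{frames} and \ref{dense}. The constants here depend only on $n$. Geodesic simplexes are Euclidean simplexes in the Klein model, and the volume form has density $(1-|y|^2)^{-(n+1)/2}\geq1$.

\begin{proof}[Proof of Lemma \ref{volume}]
For (1), the simplex $\sigma$ has the same orientation as $\Delta$ and contains the Euclidean dilate $(1-C\kappa)\Delta$. The part of $\Delta$ outside the hyperbolic ball of radius $h$ about $o$ has volume at most $Ce^{-(n-1)h}$. Inside this ball the density is at most $e^{(n+1)h}$. So
$$v_n-\vol(\sigma)\leq Ce^{-(n-1)h}+C\kappa e^{(n+1)h},$$
and we take $e^{2nh}=1/\kappa$.

For (2), we use the following known consequence of \cite{HaaMun}. When $n\geq3$, a sequence of geodesic simplexes whose volumes tend to $v_n$ converges to $\Delta$ after applying suitable isometries \cite[Section 3]{FFM}. So for $\kappa\leq c$ we may assume that each $y_i$ lies in a small fixed neighbourhood of $\xi_i$. In particular $o$ lies in the interior of $\sigma$.

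Put $\zeta_i=y_i/|y_i|$. The ideal simplex with vertices $\zeta_i$ contains $\sigma$, and the region between them has Euclidean volume at least $c\max_i(1-|y_i|)$. Its hyperbolic volume is at most $\kappa$. Hence $|y_i-\zeta_i|\leq C\kappa$, and the volume $W(\zeta)$ of the ideal simplex is at least $v_n-\kappa$.

Let $E(\zeta)$ be the Euclidean volume of the ideal simplex. In barycentric coordinates $t$,
$$W(\zeta)=n!\,E(\zeta)\int\Bigl(\sum_{i<j}t_it_j|\zeta_i-\zeta_j|^2\Bigr)^{-(n+1)/2}dt.$$
The integral converges. It remains uniformly convergent when the numbers $|\zeta_i-\zeta_j|^2$ vary over a small complex neighbourhood of their values at $\xi$. So $W$ is real analytic near $\xi$. By \cite{HaaMun}, the zero set of $v_n-W$ is the orbit $G\xi$. The \L ojasiewicz inequality \cite[Section 6]{BieMil} says that on a compact neighbourhood an analytic function is bounded below, in absolute value, by a constant times a power of the distance to its zero set. So there is $g\in G$ with $|\zeta_i-g\xi_i|\leq C\kappa^c$ for all $i$. Since $G$ acts properly on triples of distinct ideal points, $g$ lies in a fixed compact set. Applying $g^{-1}$ gives the result.
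\end{proof}

\begin{proof}[Proof of Lemma \ref{frames}]
The face of $\Delta$ opposite $\xi_i$ has $n\geq3$ vertices. An isometry that fixes them also fixes the centre of the face, and so it fixes the hyperplane of the face pointwise. Their stabiliser is therefore $\{1,J_i\}$. It follows that the orbit map $u\mapsto(u\xi_j)_{j\neq i}$ is an immersion. It is proper as a map into the space of tuples of distinct points, because $G$ acts properly on triples. So an isometry that nearly fixes these vertices is near $1$ or $J_i$, and near each of these the orbit map is bi-Lipschitz. This proves (1).

The stabiliser of all $n+1$ vertices is trivial. The same argument then proves (2) for $\zeta=\xi$. Properness and the lower bound on the derivative of the orbit map hold uniformly for $\zeta$ near $\xi$, which gives the general case.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dense}]
Let $\delta$ be small and put $D=\log(1/\delta)$. Consider the billiard flow in $\Delta$, in which a geodesic is reflected when it meets a face. It is defined for almost every unit vector and preserves Liouville measure. The integral of the number of reflections up to time $D$ equals $D$ times the flux of this measure through $\del\Delta$. The flux is a constant multiple of the $(n-1)$-dimensional volume of $\del\Delta$, which is finite.

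The unit vectors based within $\delta$ of $o$, and pointing within $\delta$ of the direction $\zeta$, have measure at least $c\delta^{2n-1}$. So one of them has a trajectory which avoids the faces of codimension two and has at most $CD\delta^{1-2n}$ reflections up to time $D$.

Unfold this trajectory. We obtain a geodesic segment of length $D$ which passes through simplexes $\Delta,w_1\Delta,\dots,w_k\Delta$, where $w_l=w_{l-1}J_{i_l}$. The billiard trajectory stays within $D+1$ of $o$. So $w_lo$ is within $D+1$ of a point of the segment, and $d(o,w_lo)\leq2D+2$.

The endpoint $y$ of the segment satisfies $\langle y,\zeta\rangle\geq1-C\delta$, and it is a convex combination of the vertices of $w_k\Delta$. One of these vertices $\zeta'$ therefore has $\langle\zeta',\zeta\rangle\geq1-C\delta$, and so $|\zeta'-\zeta|\leq C\delta^{1/2}$. Taking $\delta=c\eta^2$ proves the lemma.
\end{proof}

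\end{document}
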